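\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
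\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\galp}{\operatorname{Gal}(\Qpbar/\Qp)}
\newcommand{\gtor}{\Gamma_{\mathrm{tor}}}
\newcommand{\dfont}{\mathrm{D}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\diam}[1]{\langle #1 \rangle}

\title[Hypergeometric $(\varphi,\Gamma)$-modules]{A five-dimensional family of hypergeometric $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80, 11S20, 12H25, 33C05}
\keywords{$(\varphi,\Gamma)$-modules, Galois deformations, trianguline representations, hypergeometric series, $p$-adic differential equations}

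\begin{document}

\begin{abstract}
Let $p\geq 5$. By gluing the hypergeometric equation to itself along Frobenius, we obtain closed formulas for a five-parameter family of $(\varphi,\Gamma)$-modules of rank two. It contains Berger's dihedral family and the crystalline families of Berger, Li and Zhu. We give the equations of its trianguline locus. We also prove that it contains almost every lift, with unramified coefficients, of any absolutely irreducible two-dimensional mod $p$ representation of $\galp$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorems of Fontaine \cite{F90}, Cherbonnier--Colmez \cite{CC} and Kedlaya \cite{K5}, there is an equivalence $V\mapsto\dfont(V)$ between $p$-adic representations of $\galp$ and \'etale $(\phi,\Gamma)$-modules over the Robba ring $\calR$. Even in dimension two, one can write down $\dfont(V)$ only for special $V$. The de Rham case is described in \cite{LB8}, explicit crystalline families are given in \cite{BLZ}, and Colmez \cite{C08} classified the trianguline case, in which $\dfont(V)$ is an extension of modules of rank one after extending scalars.

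In \cite{Ber}, Berger gave formulas for the dihedral representations $\Ind(\omega_2^r\diam{\cdot}_2^s)$. Here $\omega_2$ and $\diam{\cdot}_2$ are the tame and pro-$p$ parts of the Lubin--Tate character of $\mathbf{Q}_{p^2}$, and $s=r+(p+1)u$ with $r\in\ZZ$ and $u\in\Zp$. He proved that they are trianguline exactly when $u\in\ZZ$ (see \cite{BCh} for potentially trianguline representations). With their twists, they fill three of the five dimensions of a deformation space. He proposed this as a step towards a universal family, and asked for an explicit four-dimensional family which also contains those of \cite{BLZ}. Among recent works on universal families, Lin \cite{Lin} computes presentations of moduli of Borel-valued $(\phi,\Gamma)$-modules mod $p$. Mikami \cite{Mik} builds versal families over $\calR$ order by order, and proves that they converge on small enough polydiscs.

In this article we give closed formulas in all five dimensions. Throughout, $p\geq5$, the valuation $v$ satisfies $v(p)=1$, and $E$ is a finite extension of $\Qp$. Let $X$ be the usual variable of $\calR$ and let $\chi$ be the cyclotomic character. Write $\Gamma=\gtor\times\Gamma_1$ with $\chi(\Gamma_1)=1+p\Zp$. Let $Z\in X+X^2\Zp\dcroc{X}$ be the series such that $\phi(Z)=Z^p+pZ$, and put
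\[ W=Z^{p-1},\qquad Y=-W/p,\qquad U=\phi(W)/W^p=(1-1/Y)^{p-1}. \]
Let $\rho_0=7/4$ and $\rho_\infty=\rho_0/p$, and let $\calA$ be the annulus $\rho_\infty\leq v(W)\leq\rho_0$. It is a fundamental domain for $\phi$, which maps the boundary circle $C_\infty=\{v(W)=\rho_\infty\}$ onto $C_0=\{v(W)=\rho_0\}$. To define a $(\phi,\Gamma)$-module over $\calR$, it is enough to give the matrices of $\Gamma_1$ on $\calA$ and the matrix of $\phi$ on $C_\infty$, in a basis fixed by $\gtor$ (proposition \ref{glue}).

Our parameters are $\xx=(k_1,k_2;m_1,m_2,b,c,\lambda)$, where $k_1,k_2\in\ZZ$, $m_1,m_2\in\OO_E$, $\lambda\in E^\times$, and $b,c\in E$ satisfy $bc\in\OO_E$. Put
\[ n_1=pm_2-k_1,\quad n_2=pm_1-k_2,\quad \delta=m_1-m_2,\quad \eps=n_1-n_2,\quad a_{ij}=n_i-m_j-\sigma, \]
where $\sigma$ is either root of the equation $a_{11}a_{22}+bc=0$. Write $F$ for Gauss' series ${}_2F_1$ and let
\begin{align*}
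F_0&=(1-Y)^{-\sigma}\pmat{F(a_{11},a_{21};-\delta;Y) & \frac{bY}{1+\delta}F(a_{12}+1,a_{22}+1;2+\delta;Y)\\[3pt] \frac{c}{\delta}F(a_{11}+1,a_{21};1-\delta;Y) & F(a_{12}+1,a_{22};1+\delta;Y)},\\[4pt]
F_\infty&=(1-\tfrac1Y)^{-\sigma}\pmat{F(a_{12}+1,a_{11};1+\eps;\frac1Y) & \frac{-b}{\eps}F(a_{22}+1,a_{21};1-\eps;\frac1Y)\\[3pt] \frac{-c}{(1+\eps)Y}F(a_{12}+1,a_{11}+1;2+\eps;\frac1Y) & F(a_{22},a_{21};-\eps;\frac1Y)}.
\end{align*}
We call $\xx$ \emph{admissible} if these matrices are defined and converge on $C_0$ and $C_\infty$ respectively (definition \ref{adm}). This holds for every $\delta\notin\Zp$ and for almost every $\delta\in\Zp$. It also holds whenever $b=c=0$.

\begin{thA}
If $\xx$ is admissible, then the matrices
\begin{align*}
\Mat(\phi)&=F_\infty\cdot\pmat{0 & W^{k_1}U^{m_2}\\ \lambda W^{k_2}U^{m_1} & 0}\cdot\phi(F_0)^{-1},\\
\Mat(\gamma)&=F_0\cdot\pmat{(\gamma(W)/W)^{m_1} & 0\\ 0 & (\gamma(W)/W)^{m_2}}\cdot\gamma(F_0)^{-1}\qquad(\gamma\in\Gamma_1)
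\end{align*}
define a $(\phi,\Gamma)$-module $\dfont_\xx$, whose Sen weights are the two values of $\sigma$. It is \'etale, with absolutely irreducible reduction, if
\[ 1\leq k_1-k_2\leq p,\quad v(\lambda)=0,\quad \overline\delta\notin\Fp,\quad v(b/\eps)\geq1,\quad v(c/(1+\eps))\geq0. \]
\end{thA}

This is theorem \ref{constr} together with proposition \ref{etale}. Dwork's Frobenius structure \cite{Dw} on the hypergeometric equation preserves each singular point. Our $\phi$ instead identifies the solutions at $0$ with the solutions at $\infty$.

Berger's modules have $b=c=0$ and $\delta=u$ (proposition \ref{dihedral}). If $c=0$ and $\delta$ is a suitable integer, then varying $b$ gives the crystalline representations $V_{k,a_p}$ of \cite{BLZ} (proposition \ref{cris}). The four-parameter family $c=0$ thus combines the two, as asked in \cite{Ber}. Note however that the formulas have poles at integer values of $\delta$, so that they are rigid analytic in the parameters only away from $\delta\in\Zp$.

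Our second result (theorem \ref{trig}) says that the trianguline locus is a union of quadrics. For $b=c=0$ it gives back Berger's condition $u\in\ZZ$.

\begin{thB}
If $\xx$ is admissible, then $\dfont_\xx$ is trianguline if and only if
\[ bc+(\delta+j)(\eps+j)=0\quad\text{for some $j\in\ZZ$.} \]
\end{thB}

Our third result (theorem \ref{almostall}) measures how close the family is to being universal. Let $\Vbar$ be an absolutely irreducible two-dimensional representation of $\galp$ over a finite field $\FF$ of characteristic $p$. Let $K/\Qp$ be unramified with residue field $\FF$. Since $p\geq5$, we have $\Vbar\not\simeq\Vbar(1)$, so the universal deformation ring \cite{M89} is $R=\OO_K\dcroc{X_1,\dots,X_5}$. If $E\supset K$ and $z\in\OO_E^5$, let $V_z$ be the representation given by $X_i\mapsto pz_i$. When $E$ is unramified, these are all the deformations of $\Vbar$ to $\OO_E$.

\begin{thC}
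For all $z\in\OO_E^5$ outside a set of Haar measure zero, there is an admissible $\xx$ such that $\dfont(V_z)\simeq\dfont_\xx$ after a finite extension of scalars.
\end{thC}

The integers $k_1,k_2$ depend on $z$. The proof has three steps. We show that the universal module converges on $\calA$, and then that its connection can almost always be diagonalized on $C_0$. Finally we cap off both ends of $\calA$, which gives a connection on $\mathbf{P}^1$ with three singular points.

This is still less than a closed formula over $R$ itself. Our family cannot reach every point of the generic fibre, because its Sen weights are integral and those of the deformations of $\Vbar$ are unbounded. We also do not treat $p\leq3$, and theorem C says nothing about reducible $\Vbar$. Does it have an analogue for Fuchsian systems of higher rank?

\section{$(\varphi,\Gamma)$-modules on a fundamental annulus}

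The series $Z$ is the coordinate of the Lubin--Tate group attached to $Z^p+pZ$, whose logarithm is $t=\log(1+X)$. The group $\gtor$ acts on $Z$ by roots of unity, so $W$ is a coordinate on the quotient of the open unit disc by $\gtor$. Let $\theta=Y\,d/dY$. Let $\nabla=t\,d/dt$ be the derivation given by the Lie algebra of $\Gamma$, as in \cite{LB2}.

\begin{lemm}\label{coord}
\begin{enumerate}
\item If $\gamma\in\Gamma_1$, then $\gamma(W)/W\in1+(W+p)\Zp\dcroc{W}$.
\item If $\chi(\gamma)=1+p$, then $\gamma(W)/W\equiv(1+W-W^2)^{-1}\bmod(p,W^3)$.
\item We have $\nabla=h\cdot(1-Y)\theta$, where $h$ is analytic on the disc $v(W)>1/p$, has absolute value $1$ there, and equals $-1$ at $Y=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The group $\Gamma_1$ fixes the $p$-torsion points, so $Z(W+p)$ divides $\gamma(Z)-Z$. This gives (1). We have $t=\lim p^{-n}\phi^n(Z)=Z\prod_{n\geq0}(1-\phi^n(Y))$, so the series $dt/dZ\in\Zp\dcroc{W}$ is $1+W$ modulo $(p,W^2)$. If $\chi(\gamma)=1+p$, then $\gamma(Z)$ is the sum of $Z$ and $\phi(Z)$ for the group law, which is $Z+Z^p\,dZ/dt$ modulo $(p,Z^{2p})$. Hence $\gamma(Z)/Z\equiv1+W-W^2\bmod(p,W^3)$, which gives (2). For (3), we have $h=(p-1)(dZ/dt)\prod_{n\geq1}(1-\phi^n(Y))$. The value at $Y=1$ follows because $t$ is a local coordinate there.
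\end{proof}

A basis $e=(e_1,e_2)$ is a row vector, so that $\phi(e)=e\Mat(\phi)$. Given $\tau_1,\tau_2\in\mathbf{Q}$, the \emph{weight} of a monomial $aW^n$ in position $(i,j)$ of a matrix is $n+\tau_i-\tau_j$. The weight $\wt(B)$ of a matrix is the least weight of its monomials. We let $v_\rho(B)$ be the infimum of $v(a)+\rho(n+\tau_i-\tau_j)$ over them. This is the operator valuation for the Gauss valuation at $v(W)=\rho$, when $e_i$ is given the valuation $\rho\tau_i$. We also write $v_\rho$ for the valuation of $E$-linear operators.

By lemma \ref{coord}, on functions we have $v_\rho(\gamma-1)\geq\min(1,\rho)$ for $\gamma\in\Gamma_1$. Since $\rho_\infty>1/(p-1)$, it follows that $\gamma=\exp(\log\chi(\gamma)\cdot\nabla)$ on $\OO(\calA)$.

\begin{defi}
A \emph{$(\phi,\Gamma)$-module on $\calA$} is a finite free $\OO(\calA)$-module $\dfont$ with a continuous semilinear action of $\Gamma_1$ and an equivariant isomorphism $\phi^*(\dfont|_{C_0})\simeq\dfont|_{C_\infty}$.
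\end{defi}

The next proposition is a form of the usual description of $\phi$-modules by gluing; compare \cite{KL}.

\begin{prop}\label{glue}
Such a $\dfont$ gives rise to a $(\phi,\Gamma)$-module over $\calR_E$, and this functor is fully faithful. Every eigenvector of $\phi$ in that module extends to the preimage of $\calA$ in the $Z$-disc.
\end{prop}

\begin{proof}
If $I\subset(0,p)$ is an interval, the preimage of $\{v(W)\in I\}$ under $\phi$ is $\{v(W)\in I/p\}$. We can therefore glue the $(\phi^n)^*\dfont$, for $n\geq0$, into a vector bundle on $\{0<v(W)\leq\rho_0\}$. Its pullback to the $Z$-disc is free by \cite{L62} and carries $\phi$ and $\Gamma$.

Suppose that $\phi(x)=\alpha x$, with $x$ defined for $v(W)\leq\rho_0/p^n$ and $n\geq1$. The normalized trace of $\alpha x$ along the finite flat map $\phi$ extends $x$ to $v(W)\leq\rho_0/p^{n-1}$. This proves the last claim. Applying it to internal Hom gives full faithfulness.
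\end{proof}

If $\Mat(\phi)$ converges and is invertible on $\{0<v(W)\leq\rho_\infty\}$, then it is also a matrix of $\phi$ on the module over $\calR_E$.

\section{A family of hypergeometric $(\varphi,\Gamma)$-modules}

We keep the notation of the introduction. Note that $\sigma$ and the $a_{ij}$ are integral, and that $\eps\in\ZZ$ if and only if $\delta\in\ZZ$. Consider the connection $\theta(e)=eM$, where
\begin{equation}\label{fuchs}
M=\frac{A_0-YA_\infty}{1-Y},\qquad A_0=\pmat{m_1&0\\c&m_2},\qquad A_\infty=\pmat{n_1&b\\0&n_2}.
\end{equation}
Its residue at $Y=1$ is $A_\infty-A_0$, whose eigenvalues are the two values of $\sigma$.

\begin{defi}\label{adm}
If $c=0$, the first columns of $F_0$ and $F_\infty$ are understood to be $((1-Y^{\pm1})^{m_1-n_1},0)$. If $c\neq0$, we require $\delta\notin\ZZ_{\geq0}$ and $\eps\notin\ZZ_{<0}$. If $b=0$, the second columns are understood to be $(0,(1-Y^{\pm1})^{m_2-n_2})$. If $b\neq0$, we require $\delta\notin\ZZ_{<0}$ and $\eps\notin\ZZ_{\geq0}$. Under these conditions $F_0$ and $F_\infty$ are \emph{defined}. We say that $\xx$ is \emph{admissible} if moreover $F_0$ converges on $C_0$ and $F_\infty$ converges on $C_\infty$.
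\end{defi}

\begin{prop}\label{solutions}
Suppose that $F_0$ and $F_\infty$ are defined. They have coefficients in $E$ and do not depend on $\sigma$. The bases $f=eF_0$ and $g=eF_\infty$ satisfy $\theta f_i=m_if_i$ and $\theta g_i=n_ig_i$. If $v(\delta+j)=o(|j|)$ as $j\to\pm\infty$, then $\xx$ is admissible.
\end{prop}

\begin{proof}
The vector $(1-Y)^{-\sigma}\sum_{j\geq0}(\xi_je_1+\eta_je_2)Y^j$ is killed by $\theta-m_i$ if and only if
\begin{align*}
(j+m_1-m_i)\xi_j&=(j-1+a_{1i})\xi_{j-1}+b\eta_{j-1},\\
c\xi_j+(j+m_2-m_i)\eta_j&=(j-1+a_{2i})\eta_{j-1}.
\end{align*}
With $(a)_j=a(a+1)\cdots(a+j-1)$, the two columns of $F_0$ have
\begin{align*}
\xi_j&=\frac{(a_{11})_j(a_{21})_j}{j!\,(-\delta)_j}, & \eta_j&=-c\,\frac{(a_{11}+1)_j(a_{21})_j}{j!\,(-\delta)_{j+1}} && (i=1),\\
\xi_j&=b\,\frac{(a_{12}+1)_{j-1}(a_{22}+1)_{j-1}}{(j-1)!\,(1+\delta)_j}, & \eta_j&=\frac{(a_{12}+1)_j(a_{22})_j}{j!\,(1+\delta)_j} && (i=2),
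\end{align*}
with $\xi_0=0$ for $i=2$. Substitute $bc=-a_{11}a_{22}$ and remove the common factors. Two of the four relations become trivial, and the others become $a_{22}=a_{21}+\delta$ and $a_{12}=a_{11}+\delta$, which hold. The special columns of definition \ref{adm} are clearly solutions. The other columns are determined by their constant terms and the equation, so they are defined over $E$ and do not depend on $\sigma$. The case of $F_\infty$ follows from the symmetry
\[ Y\mapsto1/Y,\qquad e_1\leftrightarrow e_2,\qquad (m_1,m_2,n_1,n_2,b,c)\mapsto-(n_2,n_1,m_2,m_1,c,b). \]

For any $a$ we have $v((a)_j)\leq v((j-1)!)+\max_{0\leq i<j}v(a+i)$. The hypothesis on $\delta$ implies the same for $\eps$. So the $j$th coefficients of our series have valuation at least $-2j/(p-1)-o(j)$. They converge, because $v(Y)=3/4$ on $C_0$ and $v(1/Y)\geq13/20$ on $C_\infty$, while $2/(p-1)\leq1/2$.
\end{proof}

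These estimates are uniform when $|b|$, $|c|$ and $\sup_jv(\delta+j)$ are bounded. On such regions $F_0$ and $F_\infty$ are therefore rigid analytic in the parameters.

\begin{theo}\label{constr}
If $\xx$ is admissible, then the power series $\Mat(\gamma)$ of theorem A converge on $\calA$. With $\Mat(\phi)$, they define a $(\phi,\Gamma)$-module $\dfont_\xx$ on $\calA$, whose Sen operator is $A_\infty-A_0$.
\end{theo}

\begin{proof}
Let $\nabla=h(1-Y)\theta$ act on the free module with basis $e$ over the disc $v(W)\geq\rho_\infty$. Its matrix is $h(A_0-YA_\infty)$, which has no pole and equals $A_\infty-A_0$ at $Y=1$. After rescaling $e_1$ so that $b$ and $c$ are integral, we have $v_\rho(p\nabla)\geq\min(1,\rho)>1/(p-1)$ for $\rho\geq\rho_\infty$, with $\tau_1=\tau_2=0$. Hence $\gamma=\exp(\log\chi(\gamma)\cdot\nabla)$ is a continuous semilinear action of $\Gamma_1$. Since $\nabla f_i=m_i(\nabla W/W)f_i$, we have $\gamma(f_i)=(\gamma(W)/W)^{m_i}f_i$. This is the formula for $\Mat(\gamma)$.

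The determinants of $F_0$ and $F_\infty$ are $(1-Y^{\pm1})^{m_1+m_2-n_1-n_2}$. So $f$ is a basis on $C_0$ and $g$ is a basis on $C_\infty$. The $U^{m_i}$ converge on $C_\infty$, and the formula for $\Mat(\phi)$ says that
\begin{equation}\label{frob}
\phi(f_1)=\lambda W^{k_2}U^{m_1}g_2,\qquad \phi(f_2)=W^{k_1}U^{m_2}g_1.
\end{equation}
We have $k_2+n_2=pm_1$, $k_1+n_1=pm_2$ and $\phi(W)=W^pU$. Therefore
\[ \nabla\phi(f_i)=m_i\frac{\nabla\phi(W)}{\phi(W)}\phi(f_i)=\phi(\nabla f_i). \]
So $\phi$ commutes with $\nabla$, and hence with $\Gamma_1$.
\end{proof}

\section{Dihedral, crystalline and \'etale points}

For $r\in\ZZ$ and $u\in\Zp$, let $s=r+(p+1)u$ and
\[ \xx(r,u,b,\lambda)=\Bigl(0,-r;\frac{pu}{p-1},\frac{u}{p-1},b,0,\lambda\Bigr). \]
Then $\delta=u$, $\eps=u-s$, $n_1=m_1$ and $n_2=m_2+s$.

Let $Q=\phi(X)/X$ and $Q_2=\phi(Q)$. Theorem A of \cite{Ber} says that the $(\phi,\Gamma)$-module of $\Ind(\omega_2^r\diam{\cdot}_2^s)$ has a basis $\phi(x),x$ with $\phi^2(x)=Q_2^r(Q_2/Q^p)^ux$ and $\gamma(x)/x\in\chi(\gamma)^r\diam{\chi(\gamma)}^u(1+X\Zp\dcroc{X})$. Here $\diam{\cdot}$ is the projection to $1+p\Zp$.

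\begin{prop}\label{dihedral}
If $\xx=\xx(r,u,0,1)$, then $\dfont_\xx\simeq\dfont(\Ind(\omega_2^r\diam{\cdot}_2^s))$.
\end{prop}

\begin{proof}
Let $q=\phi(Z)/Z=W+p$ and $q_2=\phi(q)$. We have $\phi(e_1)=q^{-r}(q/W)^{-u}e_2$ and $\phi(e_2)=(q/W)^u(1-\phi(Y))^se_1$. The product $\mu=\prod_{n\geq0}(1-\phi^{2n+1}(Y))^s$ is a unit on the disc $v(W)\geq\rho_\infty$. In the basis $\mu e_1,\phi(\mu)e_2$ the factor $(1-\phi(Y))^s$ disappears, so this is a basis over $\calR$. The vector $x'=Z^r\phi(\mu)e_2$ satisfies $\phi^2(x')=q_2^r(q_2/q^p)^ux'$. Also $\gamma(x')/x'$ is a power series with constant term $\chi(\gamma)^r\diam{\chi(\gamma)}^u$.

We have $q/Q\in1+X\Zp\dcroc{X}$, and $\phi^2(\cdot)/(\cdot)$ is a bijection of that group \cite[lemma 3.2]{Ber}. After multiplying $x'$ by an element of it, $\phi^2$ acts in the same way on $x'$ and on $x$. The ratio of $\gamma(x')/x'$ and $\gamma(x)/x$ is then fixed by $\phi^2$, hence constant, and it is $1$ at $X=0$.
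\end{proof}

For $k\geq2$ and $v(a_p)>0$, let $V_{k,a_p}$ be the representation of \cite{BLZ}. Its dual is crystalline. On the filtered module of the dual, $\phi$ has characteristic polynomial $T^2-a_pT+p^{k-1}$, the jumps are $0$ and $k-1$, and the filtration is given by a line which is not $\phi$-stable. These properties determine it.

\begin{prop}\label{cris}
Let $r\geq1$, $u\in(p-1)\ZZ_{\geq0}$ and $\xx=\xx(r,u,b,-1)$. Put
\[ a_p=-b\,p^u\,\frac{u!\,(s-u-1)!}{s!}. \]
Then $\xx$ is admissible, and $\dfont_\xx\simeq\dfont(V_{s+1,a_p})$ if $v(a_p)>0$.
\end{prop}

\begin{proof}
We have $\delta\geq0>\eps$, so $\xx$ is admissible by proposition \ref{solutions}. Let $I=\int_0^Yx^u(1-x)^{-s-1}dx$. The integrand has its only pole at $1$ and is $O(x^{-2})$ at infinity, so $I$ is a rational function. Since $u$ is even, Euler's beta integral gives $I(\infty)=-u!\,(s-u-1)!/s!$. The vectors
\[ v_1=Y^{-m_1}e_1,\qquad v_2=Y^{-m_2}(1-Y)^{-s}e_2+bIv_1 \]
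are killed by $\theta$. Comparing leading terms gives $f_i=Y^{m_i}v_i$, $g_1=Y^{n_1}v_1$ and $g_2=(-1)^sY^{n_2}(v_2-bI(\infty)v_1)$. Since $\phi(Y)=p^{p-1}Y^pU$, equation \eqref{frob} becomes
\[ \phi(v_1)=-p^{u-s}(v_2-bI(\infty)v_1),\qquad \phi(v_2)=p^{-u}v_1. \]
Hence $v_1,v_2$ extend to a basis of $\dfont_\xx[1/t]^\Gamma$, and $\dfont_\xx$ is crystalline. Near $Y=1$, it has the basis $v_1,t^sv_2$. So the jumps of the filtration are $-s$ and $0$, and its line is a Frobenius translate of $Ev_1$, which is not $\phi$-stable. The characteristic polynomial of $\phi^{-1}$ is $T^2-a_pT+p^s$. We conclude because a crystalline $(\phi,\Gamma)$-module is determined by its filtered $\phi$-module \cite[th\'eor\`eme A]{LB8}.
\end{proof}

We now turn to slopes. Suppose that $v(\lambda)=0$, and put
\[ \nu_1=\frac{k_1+pk_2}{p^2-1},\quad \nu_2=\frac{k_2+pk_1}{p^2-1},\quad P_0=\pmat{0&W^{k_1}\\ \lambda W^{k_2}&0},\quad G_0=\diag\bigl((\gamma(W)/W)^{\nu_i}\bigr). \]
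We have $\nu_1+k_1=p\nu_2$ and $\nu_2+k_2=p\nu_1$. So modulo $\mm_E$, these matrices define an \'etale $(\phi,\Gamma)$-module, and hence a representation $\Vbar(k_1,k_2,\lambda)$. Multiplying $e_1$ by $W$ replaces $(k_1,k_2)$ with $(k_1-1,k_2+p)$. Reducing Berger's formulas mod $p$ then shows that $\Vbar(k_1,k_2,\lambda)$ is an unramified twist of $\Ind(\omega_2^{-k_2-pk_1})$. It is absolutely irreducible when $p+1\nmid k_1-k_2$. After extending scalars, every absolutely irreducible two-dimensional representation has this form.

\begin{prop}\label{etale}
Suppose that $1\leq k_1-k_2\leq p$ and $v(\lambda)=0$. Suppose also that $\overline\delta\notin\Fp$, $v(b/\eps)\geq1$ and $v(c/(1+\eps))\geq0$. Then $\dfont_\xx=\dfont(V)$, where $V$ has reduction $\Vbar(k_1,k_2,\lambda)$.
\end{prop}

\begin{proof}
We use the weights $\tau_i=\nu_i$. Let $\nu=\nu_1-\nu_2=(k_2-k_1)/(p+1)$, which lies in $(-1,0)$.

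On $C_0$, the $\delta+j$ are units, so the four series $F$ are congruent to $1$. The off-diagonal entries of $F_0$ have $v_{\rho_0}$ at least $7/4+\rho_0\nu$ and $-\rho_0\nu$. Hence $v_{\rho_0}(F_0-1)>0$.

Next, $v(\eps+j)$ is $1$ on one class mod $p$ and $0$ on the others. So on $C_\infty$, the $j$th term of each series $F$ has valuation at least $13j/20-v(j!)-\lceil j/p\rceil$. This is positive for $j\geq2$, and it is $-7/20$ for $j=1$. On the diagonal the coefficients for $j=1$ are $a_{11}-bc/(1+\eps)$ and $a_{22}+bc/\eps$, which are integral. Off the diagonal, the prefactors have $v_{\rho_\infty}\geq13/20$. Hence $v_{\rho_\infty}(F_\infty-1)>0$.

Let $\Phi(B)=P_0\phi(B)P_0^{-1}$, so that $v_{\rho_\infty}(\Phi(B))=v_{\rho_0}(B)$. We have shown that $\Mat(\phi)=BP_0$ with $\eta=v_{\rho_\infty}(B-1)>0$. We now approximate as in \cite[\S6.1]{K5}. Let $B^+$ be the sum of the monomials of $B$ of positive weight. It converges on $\calA$, and $v_{\rho_0}(B^+)\geq v_{\rho_\infty}(B^+)+\eta'$, where $\eta'=(\rho_0-\rho_\infty)/(p+1)$. The change of basis $1+B^+$ replaces $B$ with $(1+B^+)^{-1}B\,\Phi(1+B^+)$. This keeps $v_{\rho_\infty}(B-1)\geq\eta$ and increases $v_{\rho_\infty}(B^+)$ by at least $\min(\eta,\eta')$. In the limit $B^+=0$. Then $v_\rho(B-1)\geq\eta$ for all $0\leq\rho\leq\rho_\infty$.

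The new matrix of $\phi$ is overconvergent, integral, and congruent to $P_0$. Hence $\dfont_\xx=\dfont(V)$ for some $V$. Let $H$ be the kernel of $\galp\to\Gamma/\gtor$. Our basis gives an $H$-stable lattice of $V$ whose reduction is $\Vbar(k_1,k_2,\lambda)|_H$. This restriction is absolutely irreducible, because the image of $\Vbar(k_1,k_2,\lambda)$ has order prime to $p$. The lattice is therefore unique up to homothety, so it is $\galp$-stable. Its reduction is the twist of $\Vbar(k_1,k_2,\lambda)$ by a mod $p$ character of $\Gamma_1$, and such a character is trivial.
\end{proof}

\section{Equations for the trianguline locus}

The first half of the following proof adapts the residue computation of \cite[proposition 5.1]{Ber}. The second half rests on the termination of hypergeometric series.

\begin{theo}\label{trig}
If $\xx$ is admissible, then $\dfont_\xx$ is trianguline if and only if $bc+(\delta+j)(\eps+j)=0$ for some $j\in\ZZ$.
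\end{theo}

\begin{proof}
We enlarge $E$ freely. We have $a_{22}=a_{21}+\delta$ and $a_{11}=a_{21}+\eps$. So the equation says that $a_{21}=j$ for one of the two roots $\sigma$. Equivalently, $a_{12}=-j$ for the other root.

Suppose that $\dfont_\xx$ is trianguline. Modules of rank one come from characters of $\Qp^\times$ \cite[proposition 3.1]{C08}. So there is an eigenvector $x$ of $\phi$ with $\nabla x=wx$ for some $w\in E$. By proposition \ref{glue}, it is defined above $\calA$. If $x$ vanishes to order $l$ at a point above $Y=1$, then $\sigma=w-l$ is an eigenvalue of $A_\infty-A_0$. Above $C_0$, write $x=x_1f_1+x_2f_2$ and choose $i$ with $x_i\neq0$. Then
\[ dx_i=x_i\,(w\,dt/t-m_i\,dW/W). \]
This equation has no singularity on the circle, so $x_i$ has no zero there. Hence the residue of $dx_i/x_i$ on the $Z$-circle is an integer. That residue is $w-(p-1)m_i$. It follows that $a_{21}\in\ZZ$ if $i=1$, and that $a_{12}\in\ZZ$ if $i=2$.

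Conversely, it is enough to find a rational section whose line is stable under $\theta$ and compatible with $\phi$. Indeed, its saturation is then stable under $\nabla$ and $\Gamma_1$, and is a submodule of rank one with free quotient.

Suppose first that $\delta\notin\ZZ$. If $j\leq0$, choose $\sigma$ with $a_{21}=j$. Then $x=(1-Y)^\sigma f_1$ is a polynomial. On $C_\infty$, the vector $(1-1/Y)^{-\sigma}x$ is an eigenvector of $\theta$ with eigenvalue $m_1+\sigma=n_2-j$. Since $\eps\notin\ZZ$, it is a multiple of $g_2$. By \eqref{frob}, the line of $x$ is compatible with $\phi$. If $j\geq1$, choose $\sigma$ with $a_{12}=-j$. Then $(1-Y)^\sigma f_2$ is a polynomial, and in the same way it is a multiple of $g_1$ on $C_\infty$.

Suppose now that $\delta\in\ZZ$. Definition \ref{adm} forces $bc=0$, so the operator $\theta'=\theta-(m_1-Yn_1)/(1-Y)$ is triangular. Its diagonal part has the solutions $e_1$ and $Y^\delta(1-Y)^{\eps-\delta}e_2$. To solve $\theta'$ by variation of constants, one integrates
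\[ bY^\delta(1-Y)^{\eps-\delta-1}dY\qquad\text{or}\qquad cY^{-\delta-1}(1-Y)^{\delta-\eps-1}dY. \]
We have $\delta\geq0>\eps$ if $b\neq0$, and $\delta<0\leq\eps$ if $c\neq0$. So these forms have at most one pole on $\mathbf{P}^1$, and they are exact. Hence $\theta'$ has a basis of rational solutions. In that basis, all the entries of $\Mat(\phi)$ satisfy the same scalar equation of order one. So $\Mat(\phi)$ is a function times a constant matrix, and an eigenvector of that matrix gives the required line.
\end{proof}

\section{Overconvergence of the universal deformation}

Families of representations are overconvergent by \cite{BCo}. We need an explicit radius and a sharp bound on the connection, and we obtain them by lifting step by step.

Let $\Vbar$ and $R$ be as in the introduction, and let $\mm$ be the maximal ideal of $R$. Fix $\gamma$ with $\chi(\gamma)=1+p$. After enlarging $\FF$, we have $\Vbar=\Vbar(k_1,k_2,\lambda)$ with $\lambda\in\OO_K^\times$. A change of basis can add $p+1$ to $k_1-k_2$ or change its sign. We may therefore assume that we are in one of the following cases.
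\begin{itemize}
\item The \emph{generic case}: $2\leq k_1-k_2\leq p-1$. We put $\tau_i=\nu_i$ and $\kappa=0$.
\item The \emph{special case}: $k_1-k_2=1$. We put $\tau_1=\tau_2=k_2/(p-1)$ and $\kappa=1$.
\end{itemize}
For matrices of $\phi$ we use a second weight. The monomial $W^n$ in position $(i,j)$ has $\wt'=n+\tau_i-p\tau_j$, and its \emph{class} is $n-k_i\bmod p$. The two entries of $P_0$ have $\wt'$ equal to $\kappa$ and $0$. In the generic case, $\wt'$ is congruent to the class mod $p$. In the special case, all weights are integers.

For matrices over $\FF(\!(W)\!)$, put
\[ \gamma_*\xi=G_0\gamma(\xi)\phi(G_0)^{-1},\qquad \partial\eta=P_0\phi(\eta)-\eta P_0. \]
By lemma \ref{coord}, $\gamma_*$ multiplies a monomial of class $l$ by $(1+W-W^2)^{-l}+O(W^3)$. The matrices $P_0\phi(\eta)$ are exactly the sums of monomials of class $0$. If $\wt(\eta)<0$, then
\begin{equation}\label{cobound}
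\wt'(\partial\eta)=\wt'(P_0\phi(\eta))\leq p\wt(\eta)+\kappa<\wt(\eta)\leq\wt'(\eta P_0).
\end{equation}
Call $\xi$ \emph{reduced} if it has no monomial of class $0$ with $\wt'<0$. By \eqref{cobound}, any $\xi$ can be made reduced by adding some $\partial\eta$.

\begin{lemm}\label{linear}
Let $N\in\ZZ_{\geq0}$. If $\xi$ is reduced and $\wt'(\gamma_*\xi-\xi-\partial\eta)\geq-N$, then $\wt'(\xi)\geq-N-2$. Moreover $\wt'(\xi)\geq-N-1$ if $N=0$, or if $N\equiv1\bmod p$ in the special case.
\end{lemm}

\begin{proof}
Suppose that $a=\wt'(\xi)<-N-1$. Then $\wt'(\partial\eta)\geq a+1$. By \eqref{cobound} we get $\wt(\eta)\geq a'$, where $a'=(a+1)/p$ in the generic case and $a'=\lceil a/p\rceil$ in the special case. So the monomials of nonzero class in $\gamma_*\xi-\xi$ have $\wt'\geq\min(-N,a')>a+1$.

Take a monomial of $\xi$ with $\wt'=a$, and let $l\neq0$ be its class. It gives a nonzero monomial of $\gamma_*\xi-\xi$ of class $l+1$ with $\wt'=a+1$. Therefore $l=-1$. It then also gives a nonzero monomial of class $1$ with $\wt'=a+2$. The next monomial in the same entry of $\xi$ has class $0$, and cannot cancel it. Hence $a+2\geq\min(-N,a')$.

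In the special case, $a+2\geq a'$ forces $a=-2$. So we always have $a=-N-2$. A monomial of class $-1$ has $\wt'\equiv0$ or $-1\bmod p$. Since $p\geq5$, this excludes $N=0$ and $N\equiv1$.

In the generic case, $a+2\geq a'$ forces $a\geq-2-1/(p-1)$. This settles the case $N\geq1$. If $N=0$, then $-p/(p-1)\leq a+1<0$ and $a+1\in\frac{p}{p+1}\ZZ$, so $a+1=-p/(p+1)$. But $a$ is $0$ or $\pm(k_1-k_2)/(p+1)$ modulo $\ZZ$, which is a contradiction.
\end{proof}

Apply Fontaine's functor to the universal deformation modulo each $\mm^n$, and take $\gtor$-invariants. In the limit we get a free module of rank two over $\varprojlim(R/\mm^n)(\!(W)\!)$.

\begin{prop}\label{poles}
This module has a basis in which $\Mat(\phi)=\sum_{n\geq0}P_n$ and $\Mat(\gamma)=\sum_{n\geq0}G_n$, where for $n\geq1$ the matrices $P_n$ and $G_n$ have coefficients in $\mm^n$ and satisfy
\[ \wt'(P_n)\geq1-2n,\qquad p\wt(G_n)\geq2-2n. \]
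\end{prop}

\begin{proof}
Let $\alpha_0=0$, $\alpha_1=1$, and $\alpha_n=2n-1-\kappa$ for $n\geq2$. We prove the statement by induction, with the bound $\wt'(P_n)\geq-\alpha_n$.

Suppose that $P'=\sum_{i<n}P_i$ and $G'=\sum_{j<n}G_j$ are the matrices modulo $\mm^n$. Write the matrices modulo $\mm^{n+1}$ as $P'+\xi$ and $G'+\eta G_0$, where $\xi$ and $\eta$ have coefficients in $\mm^n/\mm^{n+1}$. A change of basis $1+B$, with $B\equiv0\bmod\mm^n$, adds $\partial B$ to $\xi$. So we may assume that $\xi$ is reduced. Since $\phi$ and $\gamma$ commute,
\[ \gamma_*\xi-\xi-\partial\eta\equiv\bigl(P'\phi(G')-G'\gamma(P')\bigr)\phi(G_0)^{-1}\bmod\mm^{n+1}. \]
We have $\phi(W)=W^p(1+p/W)^{p-1}$, and $\phi(G_0)$ is a diagonal matrix of power series. So the right side has $\wt'\geq-N$ as soon as $N$ bounds the numbers
\[ \alpha_i\quad(i<n)\qquad\text{and}\qquad \alpha_i+l+\beta_j\quad(1\leq j<n,\ l\geq0,\ i+j+l\leq n), \]
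where $\beta_j=\max(0,-p\wt(G_j))\leq2j-2$. We can take $N=0$ if $n=1$, and $N=2n-3$ if $n\geq2$.

In the special case, suppose that $n\geq2$ and $p\nmid n-2$. Then we can take $N=2n-4$. Indeed $\alpha_i+l\leq2(n-j)-2$ when $j\leq n-2$, and $\beta_{n-1}\leq2n-5$ because $p$ divides $\beta_{n-1}$. If instead $p\mid n-2$, then $2n-3\equiv1\bmod p$.

In all cases lemma \ref{linear} gives $\wt'(\xi)\geq-\alpha_n$, and hence $\wt'(\partial\eta)\geq1-\alpha_n$. By \eqref{cobound}, $p\wt(\eta)\geq2-2n$. We take for $P_n$ and $G_n$ lifts of $\xi$ and $\eta G_0$ with the same monomials. The changes of basis converge $\mm$-adically.
\end{proof}

\begin{coro}\label{conn}
For $z\in\OO_E^5$, the module $\dfont(V_z)$ comes from a $(\phi,\Gamma)$-module $\dfont_z$ on $\calA$, on which $\Gamma_1$ acts by exponentiating $\nabla=h(1-Y)\theta$. The connection $\theta$ has at most a simple pole at $Y=1$, and its residue has integral eigenvalues. On $C_0$, its matrix $M_z$ is a Laurent series with coefficients in $K\langle z_1,\dots,z_5\rangle$, each of whose monomials satisfies $v_{\rho_0}\geq\frac34|\wt|$.
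\end{coro}

\begin{proof}
The substitution $X_i\mapsto pz_i$ sends $\mm$ into $(p)$. So $v_\rho(P_nP_0^{-1})\geq n(1-2\rho)$, and $\Mat(\phi)$ converges and is invertible for $0<v(W)<1/2$. Likewise $v_\rho(G_n)\geq1+(n-1)(1-2\rho/p)$, so $\Mat(\gamma)$ converges for $0<v(W)<p/2$. Our basis is therefore a basis of the overconvergent module of $V_z$. Since $\rho_\infty<1/2$ and $\rho_0<p/2$, it defines a module $\dfont_z$ on $\calA$.

For $\rho<p/2$ we have $v_\rho(\gamma-1)\geq\min(1,\rho)$. So $\nabla=\log(\gamma)/\log(1+p)$ converges for $\rho_\infty\leq\rho<p/2$, commutes with $\phi$, and exponentiates to the action. For $1\leq\rho<p/2$ we get $v_\rho(\nabla)\geq0$. The case $\rho=1$ gives the claim about the residue. For $1<\rho<5/2$ we get $v_\rho(M_z)\geq0$, uniformly in $z$. Letting $\rho$ tend to $\rho_0\pm3/4$ gives the last claim.
\end{proof}

\section{Interlude: differential equations on a circle}

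In this section we show that almost every member of a family of differential equations has a diagonal normal form. This is a $p$-adic analogue of Eliasson's theorem \cite{El} on quasi-periodic equations. The descent from $y$ to $y^p$ is that of Christol and Dwork \cite{CD}. The condition that we impose on the parameter plays the role of the non-Liouville condition of Christol and Mebkhout \cite{CM}. We do not use the results of these papers.

Let $\calC$ be the ring of Laurent series over $\Cp$ which converge on $|y|=1$, with its Gauss valuation $v$. Let $\theta=y\,d/dy$. A matrix $B\in\GL_2(\calC)$ \emph{transforms} $M$ into $B^{-1}(MB+\theta B)$. We say that $M$ \emph{splits} if it can be transformed into a constant matrix $\diag(m_1,m_2)$ with $m_1-m_2\notin\ZZ[1/p]$. Adding a constant scalar to $M$ does not affect this. If $M(y)$ splits, then so does $pM(y^p)$.

A \emph{disc} is a closed disc of $\Qpbar$ with radius in $p^{\mathbf{Q}}$. Functions on it are defined over a finite extension $L$ of $\Qp$, which we enlarge when necessary. On them, $v$ is the Gauss valuation.

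\begin{defi}
Let $w\geq3/4$ be rational, and suppose that $\tau=\tau_1-\tau_2$ is either zero or not an integer. Let $M$ be a matrix of Laurent series in $y$ whose coefficients are analytic on a disc. Let $A$ be its part of weight zero and let $\Delta=\operatorname{tr}(A)^2-4\det(A)$. We call $M$ a \emph{system of type $(w,\tau,d)$} if every monomial $ay^n$ in position $(i,j)$ satisfies
\begin{equation}\label{decay}
v(a)\geq w\,|n+\tau_i-\tau_j|,
\end{equation}
and if the reduction of $\Delta$ is a nonconstant polynomial of degree at most $d$.
\end{defi}

The matrix $A$ is constant in $y$, and $v(M-A)>0$. If $\tau\neq0$, then $A$ is diagonal. If $\tau=0$, then $v(M-A)\geq w$. Let $\calB$ be the algebra of matrices which satisfy \eqref{decay}, with coefficients either in $\OO_L$ or in $\OO_L\dcroc{x}$.

\begin{lemm}\label{elim}
Let $\calB=\calB'\oplus\calB''$ come from a partition of the monomials, with $\calB''\calB'\subset\calB''$. Let $A$ be constant in $y$. Suppose that $\theta+\ad A$ has a right inverse $J:\calB''\to\calB''$ which does not decrease $v$. If $S\in\calB$ and $v(S)>0$, then there are $B\in\calB''$ and $S'\in\calB'$, of valuation at least $v(S)$, such that $1+B$ transforms $A+S$ into $A+S'$.
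\end{lemm}

\begin{proof}
The equation is $(\theta+\ad A)B+S(1+B)=S'+BS'$. Let $\Pi$ be the projection to $\calB'$ and put $S'=\Pi(S(1+B))$. It is then enough to solve $B=J\bigl(BS'-(1-\Pi)(S(1+B))\bigr)$. The right side is a contraction of the set of $B\in\calB''$ with $v(B)\geq v(S)$.
\end{proof}

\begin{coro}\label{stop}
Let $A$ be diagonal over $L$, with $v(A_{11}-A_{22}-a)\leq0$ for all $a\in\Qp$. If $S\in\calB$ has coefficients in $\OO_L$ and $v(S)>0$, then $A+S$ splits.
\end{coro}

\begin{proof}
Apply lemma \ref{elim} with the diagonal matrices as $\calB'$, and write $S'=\sum S'_ny^n$. For $n\neq0$ we have $w|n|-v(n)>1/(p-1)$. So $\exp(-\sum_{n\neq0}S'_ny^n/n)$ converges, and it transforms $A+S'$ into $A+S'_0$.
\end{proof}

\begin{lemm}\label{step}
Let $M$ be a system of type $(w,\tau,d)$ on a disc $\Omega$. There are finitely many disjoint discs $\Omega'\subset\Omega$ outside of which $M_z$ splits. On each $\Omega'$, the matrix $M$ can be transformed into $pM'(y^p)$ plus a scalar constant in $y$, where $M'$ is a system of type $(pw/2-1,0,2d)$.
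\end{lemm}

\begin{proof}
If the reduction of $\Delta(z)$ is not the square of an element of $\Fp$, we diagonalize $A(z)$ and apply corollary \ref{stop}. The other points fill finitely many open residue discs. We work on one of them, over $\OO_L\dcroc{x}$.

\emph{Diagonalizing.} If $\tau=0$ and $\Delta$ is not a unit, put $C=1$ and $n=0$. Otherwise we make $A$ diagonal. If $\tau\neq0$ it already is, and $C=1$. If $\tau=0$, Hensel's lemma gives a diagonalizing matrix $C\in\GL_2(\OO_L\dcroc{x})$. When the off-diagonal entries of $A$ have valuation at least $\beta>0$, we choose $v(C-1)\geq\beta$. We then choose $n\in\ZZ$ such that $A_{11}-A_{22}+n$ is not a unit and $|n+\tau|\leq p/2$. In all cases, put $\ell=|n+\tau|$ and $\Sigma=\diag(y^n,1)$.

\emph{Descending.} Let $\calB'$ consist of the elements of $\calB$ of the form $\Sigma N(y^p)\Sigma^{-1}$. The operator $\theta+\ad A$ is invertible on the span of the other monomials. By lemma \ref{elim}, some matrix $C(1+B)\Sigma$ transforms $M$, up to a constant scalar, into
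\[ \widetilde A+\sum_{j\neq0}M_jy^{pj},\qquad \operatorname{tr}\widetilde A=0,\qquad v(M_j)\geq w(p|j|-\ell). \]
The off-diagonal entries of $\widetilde A$ have valuation at least $w\ell$.

Let $\widetilde\Delta=-4\det\widetilde A$. Modulo $\mm_L$, it equals $\Delta$ if $p\mid n$. Otherwise it equals $(A_{11}-A_{22}+n)^2$, which is $(\Delta-n^2)^2$ times a unit. So its Weierstrass degree lies between $1$ and $2d$. The set $\{v(\widetilde\Delta)\geq2\}$ is therefore a finite disjoint union of discs $\Omega'$. On each of them, the reduction of $\widetilde\Delta/p^2$ is nonconstant of degree at most $2d$.

\emph{Dividing by $p$.} Let $\mu=\min(1,w\ell)$. On $\Omega'$ we have $v(\widetilde A)\geq\mu$. Let $O$ be the ring of functions on $\Omega'$ with $v\geq0$. The module $O^2+(\widetilde A/p)O^2$ is stable under $\widetilde A/p$, whose square is a scalar in $O$. Its bidual is projective, because $O$ is regular of dimension two. It is then free, because $O$ is complete and $O/\mm_L$ is a principal ideal domain. A basis of it gives a matrix $H$ with $v(H)\geq\mu-1$ and $v(H^{-1})\geq0$, such that $H^{-1}\widetilde AH/p$ is integral. If the off-diagonal entries of $\widetilde A$ have valuation at least $1$, then $v(\widetilde A)\geq1$, and we take $H=1$.

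Put $M'=p^{-1}H^{-1}(\widetilde A+\sum M_jy^j)H$. Since $w\ell-\mu\leq pw/2-1$, its $j$th coefficient, for $j\neq0$, has valuation at least
\[ w(p|j|-\ell)+\mu-2\geq pw|j|-pw/2-1\geq(pw/2-1)|j|. \]
So $M'$ has the required type.

\emph{The remaining points.} Let $z$ be in the residue disc, with $0<v(\widetilde\Delta(z))<2$. The matrix $T=\widetilde A(z)/\widetilde\Delta(z)^{1/2}$ has eigenvalues $\pm1/2$ and satisfies $v(T)\geq\mu-1$. The lattice $\OO_L^2+T\OO_L^2$ has a basis $H$ of eigenvectors. Define $M'$ as before. The same estimate holds, and the constant term of $M'$ is diagonal, with difference of valuation in $(-1,0)$. By corollary \ref{stop}, $M'$ splits, and so does $M_z$.
\end{proof}

\begin{theo}\label{kam}
Let $M$ be a system on the closed unit disc, and let $E$ be any finite extension of $\Qp$. Then $M_z$ splits for almost every $z\in\OO_E$.
\end{theo}

\begin{proof}
We iterate lemma \ref{step}. At level $j\geq1$ we get finitely many disjoint discs carrying systems of type $(w_j,0,d_j)$, where $d_j=2^jd$ and $w_j\geq\frac23+\frac1{12}(\frac52)^j$. We only need to consider the points $z$ which lie in a disc of every level. We use the subscript $j$ for the objects of lemma \ref{step} at level $j$.

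Put $N_j=jd_j$, so that $N_{j+1}=o(w_j)$. In a disc of level $j$, Weierstrass preparation shows that the set $\{v(\Delta_j)\geq N_j\}$ is covered by $d_j$ discs of relative radius $p^{-j}$. The union of these sets meets $\OO_E$ in a set of measure at most $d_jp^{-j}$, which is summable. By the Borel--Cantelli lemma, we may assume that $v(\Delta_j(z))<N_j$ for all large $j$. From now on $j$ is large.

If $n_j=0$, then $\widetilde A_j$ agrees with $A_j$ up to a scalar and terms of valuation at least $w_j$. So $v(\Delta_{j+1}(z))=v(\Delta_j(z))-2$. It follows that $n_j\neq0$ infinitely often, and that two consecutive such indices $j<i$ satisfy $i-j\leq1+N_{j+1}/2$.

For such $j$ and $i$, the off-diagonal entries of $\widetilde A_j$ have valuation at least $w_j$. By induction on $l$, for $j<l\leq i$, we get $H_{l-1}=1$, and the off-diagonal entries of $A_l$ have valuation at least $w_j-(l-j)$. In particular $v(C_i-1)\geq w_j-1-N_{j+1}/2$. We conclude that $H_j=1$ for all large $j$, and that $C_j(1+B_j)\to1$.

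Renumber the levels so that $H_j=1$ for all $j\geq0$, and evaluate at $z$. Let $\Theta_J$ be the product of the matrices $C_j(1+B_j)\Sigma_j$, taken at $y^{p^j}$, for $0\leq j<J$. Let $r_J=\sum_{j<J}n_jp^j$. Conjugation by $\diag(y^r,1)$ is an isometry, so the matrices $\Theta_J\diag(y^{-r_J},1)$ converge in $\GL_2(\calC)$. The $J$th one transforms $M_z$ into $-\diag(r_J,0)$, plus a constant scalar, plus a matrix of valuation at least $J$. The limit therefore transforms $M_z$ into a constant diagonal matrix with difference $-\sum_jn_jp^j$. We have $|n_j|\leq(p-1)/2$, and infinitely many $n_j$ are nonzero. So this difference lies in $\Zp\setminus\ZZ$.
\end{proof}

\section{Almost all deformations are hypergeometric}

We return to the modules $\dfont_z$ of corollary \ref{conn}.

\begin{prop}\label{diagonal}
For almost every $z\in\OO_E^5$, after a finite extension of scalars, $\dfont_z|_{C_0}$ has a basis $f_1,f_2$ with $\theta f_i=m_if_i$, where the $m_i$ are integral and $m_1-m_2\notin\ZZ$.
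\end{prop}

\begin{proof}
Rescale $W$ and the basis by constants, so that $C_0$ is $|y|=1$ and $v_{\rho_0}$ is the Gauss valuation. Then $M_z$ satisfies \eqref{decay} with $w=3/4$, and $\Delta\in\OO_K\langle z_1,\dots,z_5\rangle$.

We first show that $\overline\Delta$ is not constant. Take $\xx=(k_1,k_2;\delta,0,0,0,\lambda)$, where $\delta$ is an integer of an unramified extension of $K$ and $\overline\delta\notin\Fp$. By propositions \ref{etale} and \ref{glue}, $\dfont_\xx\simeq\dfont_z$ for some integral point $z$. Hence $\delta$ is an eigenvalue of $\theta+\ad M_z$ on $\mathrm{M}_2(\calC)$. Reducing an eigenvector shows that $\overline{\Delta(z)}=(\overline\delta-j)^2$ for some $j\in\Fp$. As $\delta$ varies, $\overline\Delta$ takes infinitely many values.

A substitution $z_i\mapsto z_i+z_1^{N^i}$ for $i\geq2$ preserves the Haar measure. For $N$ large, it makes $\overline\Delta$ a polynomial of positive degree in $z_1$ with constant leading coefficient. For each value of $z_2,\dots,z_5$ we then have a system, to which theorem \ref{kam} applies. The set of $z$ for which $M_z$ splits is a projection of a Borel subset of a Polish space, so it is measurable. By Fubini's theorem, it has full measure.

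Let $z$ be in this set. The eigenvalues of $\theta$ on $\Cp\widehat\otimes\dfont_z|_{C_0}$ are the elements of $\{m_1,m_2\}+\ZZ$, and each eigenspace is a line. They are integral, because $v_{\rho_0}(\theta)\geq0$. They form a countable set which is stable under an open subgroup of $\galp$. So their stabilizers are open, and they are algebraic by the Ax--Tate theorem. Normalize $f_i$ so that one of its Laurent coefficients is $1$. By the same theorem, $f_i$ is defined over a finite extension.
\end{proof}

\begin{theo}\label{almostall}
If $z$ is as in proposition \ref{diagonal}, then after a finite extension of scalars, $\dfont(V_z)\simeq\dfont_\xx$ for some admissible $\xx$ with $\delta\notin\ZZ$.
\end{theo}

\begin{proof}
We now let $k_1$ and $k_2$ be arbitrary integers. On $C_\infty$, put
\[ g_1=W^{-k_1}U^{-m_2}\phi(f_2),\qquad g_2=W^{-k_2}U^{-m_1}\phi(f_1). \]
Since $\phi$ commutes with $\nabla$, we have $\theta g_i=n_ig_i$, with $n_1=pm_2-k_1$ and $n_2=pm_1-k_2$. Glue $\dfont_z$ to the free module with basis $f$ on the disc $v(W)\geq\rho_0$. Glue it also to the free module with basis $g$ on the disc $v(W)\leq\rho_\infty$ around $\infty$. By rigid GAGA, we get an algebraic vector bundle $\OO(d_1)\oplus\OO(d_2)$ on $\mathbf{P}^1$. It has a connection with logarithmic poles at $Y=0,1,\infty$.

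Suppose that $d_1>d_2$. One of the two vectors $g_i(\infty)$ does not lie in the fibre of $\OO(d_1)$. Dividing the other basis vector by $W$ replaces the bundle with $\OO(d_1-1)\oplus\OO(d_2)$. Repeating this, we reach $d_1=d_2$. Changing $k_1$ and $k_2$ by the same integer then makes the bundle trivial. In a basis of global sections, the matrix of $\theta$ is $(A_0-YA_\infty)/(1-Y)$. The $f_i(0)$ are eigenvectors of $A_0$ with eigenvalues $m_i$, and the $g_i(\infty)$ are eigenvectors of $A_\infty$ with eigenvalues $n_i$. Since $\delta,\eps\notin\ZZ$, each $f_i$ and each $g_i$ is determined by its leading term.

Suppose that $g_1(\infty)$ is proportional to $f_2(0)$ and that $g_2(\infty)$ is proportional to $f_1(0)$. Then these two constant lines are stable under $\theta$ and compatible with $\phi$. So $\dfont_z$ is a direct sum, which contradicts the absolute irreducibility of $V_z$.

After exchanging the indices if necessary, $e_1=g_1(\infty)$ and $e_2=f_2(0)$ therefore form a basis. In it, $A_0$ and $A_\infty$ have the form \eqref{fuchs}. The product $bc$ is integral, because the eigenvalues of $A_\infty-A_0$ are integral by corollary \ref{conn}. By proposition \ref{solutions}, $f_2$ is the second vector of $eF_0$ and $g_1$ is the first vector of $eF_\infty$. The vectors $f_1$ and $g_2$ are nonzero constant multiples of the other two. So $F_0$ and $F_\infty$ converge, and \eqref{frob} holds for the bases $eF_0$ and $eF_\infty$ with some $\lambda\neq0$. This gives an admissible $\xx$. On both $\dfont_z$ and $\dfont_\xx$ the group $\Gamma_1$ acts by exponentiating $\nabla$, so $\dfont_z=\dfont_\xx$.
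\end{proof}

\end{document}
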